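\documentclass[12pt,twoside]{article}

\usepackage{amsmath,amsthm,amssymb,bm}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\rmU}{\mathrm{U}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmSp}{\mathrm{Sp}}
\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\tp}{^{\mathrm{T}}}
\newcommand{\du}{^{\mathrm{D}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fe}{\mathfrak{e}}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title{\textbf{An elementary proof of the Weingarten formulas
for compact symmetric spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Matsumoto's moment formulas for the seven classical series of compact
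symmetric spaces are proved, in every dimension and degree, from Wick's
formula, the polar decomposition and one induction on perfect matchings.
The proof needs no integration formula for groups, no theorem from
invariant theory and no harmonic analysis.
\\

\noindent
\emph{Keywords}: Weingarten calculus, circular ensembles,
Jucys--Murphy elements. \\
Mathematics Subject Classification 2020: 15B52, 60B20, 43A85
\end{abstract}

\section{Introduction}

Let $g$ be a Haar distributed element of a classical compact group $G$,
that is, of $\rmU(N)$, $\rmO(N)$ or $\rmSp(N)$ ($N$ even).
The expectation of a monomial in the entries of $g$ and $\overline{g}$
is a finite sum over permutations or perfect matchings.
Its coefficients are called Weingarten functions, after the asymptotic
study \cite{W}. Exact formulas were obtained by Collins \cite{C} for the
unitary group, and in \cite{CS,CM,CSt} for the other two.

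Each classical compact symmetric space $G/K$ carries a random matrix
$$
Y=g\tp Bg \qquad (Y=g^*Bg \text{ in class A III}),
$$
where $B$ is the constant matrix shown in Figure~\ref{fig}.
Matsumoto \cite{M13}, extending his work \cite{M12} on the circular
orthogonal ensemble (COE), proved that in each of the seven classes
$\mathcal{C}$ the moments of $Y$ are single sums
$\sum_\sigma \Delta_\sigma \Wg^{\mathcal{C}}(\sigma)$.
Here $\Delta_\sigma$ is a product of Kronecker deltas, possibly with a
sign, and $\Wg^{\mathcal{C}}$ is an explicit convolution.
For the COE and the circular symplectic ensemble (CSE), he identified
$\Wg^{\mathcal{C}}$ with the orthogonal and symplectic Weingarten
functions at a shifted parameter.

\begin{figure}[ht]\centering
\begin{tabular}{|l|l|l|l|}\hline
Class & $G/K$ & $B$ & Ensemble\\ \hline
A I & $\rmU(n)/\rmO(n)$ & $I$ & circular\\
A II & $\rmU(2n)/\rmSp(2n)$ & $J$ & \\ \hline
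A III & $\rmU(n)/\rmU(a)\times\rmU(b)$ & $I'_{ab}$ & chiral\\
BD I & $\rmO(n)/\rmO(a)\times\rmO(b)$ & $I'_{ab}$ & \\
C II & $\rmSp(2n)/\rmSp(2a)\times\rmSp(2b)$ & $JI''_{ab}$ & \\ \hline
D III & $\rmO(2n)/\rmU(n)$ & $J$ & Bogoliubov--de Gennes\\
C I & $\rmSp(2n)/\rmU(n)$ & $JI'_{nn}$ & (BdG)\\ \hline
\end{tabular}
\caption{\textbf{The seven ensembles.} Here $a+b=n$,
$I'_{ab}=I_a\oplus(-I_b)$, $I''_{ab}=I'_{ab}\oplus I'_{ab}$ and
$J=\left(\begin{smallmatrix}0&I_n\\-I_n&0\end{smallmatrix}\right)$.}
\label{fig}
\end{figure}

Matsumoto's proof has two substantial inputs. The first is the
integration formula for each of the three groups, which rests on the
first fundamental theorem of invariant theory. The second, needed for the
shifts, is harmonic analysis on a Gelfand pair and a twisted Gelfand pair,
including specializations of zonal polynomials.
Collins and Matsumoto \cite{CM17} later explained the COE shift by
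orthogonality relations and treated A III in the same way; see
\cite{CDM,CD} for further work on Grassmannians. That method starts from
a Weingarten formula and derives recursions for its coefficients.
Dahlqvist \cite{D} obtained the required invariant theory from Brownian
motion on $G$.

In this article we remove both inputs. A positivity argument with one
Gaussian matrix shows that a proposed moment formula is true exactly when
its coefficients solve one linear system (Theorem~\ref{thm:main}).
All seven formulas are instances of this criterion. The shifts come from
splitting Jucys's product into its odd and even factors
(Proposition~\ref{prop:fact}). Dimensions that are small compared with the
degree need no separate treatment.

Several ingredients are borrowed. We recall the idea of comparing Haar and
Gaussian averages from the treatment of $\rmO(N)$ by Kunisky, Moore and
Wein \cite[Appendix A]{KMW}. The use of a generalized inverse of a Gram
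matrix goes back to \cite{CS}, and Lemma~\ref{lem:loops} is essentially
the trace computation of \cite{M13}. Products of odd Jucys--Murphy
elements were studied by Zinn-Justin \cite{ZJ} and Matsumoto \cite{M11},
and a relation between the odd and even elements appears in \cite{ZJ}.
What we add is the use of the even product to obtain the shifts directly,
and one argument that covers all groups, classes and dimensions.
Every ingredient of the moment formulas, apart from Wick's formula and
linear algebra, is proved below.

Section 2 establishes the criterion. Sections 3, 4 and 5 apply it to the
circular, chiral and BdG ensembles. Section 6, which the earlier proofs do
not use, rewrites the results in the Fourier notation of \cite{M13}.
Section 7 is a summary.

\section{Weingarten calculus for classical groups}

\subsection{Weingarten functions}

We identify a function $f$ on the symmetric group $S_m$ with
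$\sum_\sigma f(\sigma)\sigma\in\bC[S_m]$, so that the product is the
convolution $*$. Define the central element $T^{\rmU}(z)$ by
$$
T^{\rmU}(\sigma;z)=z^{\text{number of cycles of }\sigma}.
$$

Let $H_k\subset S_{2k}$ be the stabilizer of the perfect matching
$\fe=\{\{1,2\},\dots,\{2k-1,2k\}\}$. Let $M_{2k}$ consist of the $\sigma$
with $\sigma(2r-1)<\sigma(2r)$ for all $r$ and
$\sigma(1)<\sigma(3)<\cdots$. It represents the cosets $\sigma H_k$, or
equivalently the matchings $\sigma\fe$. The edges of $\fe$ and $\sigma\fe$
form loops of lengths $2\mu_1\ge\dots\ge2\mu_{\ell(\mu)}$, and the
partition $\mu\vdash k$ is the \emph{coset-type} of $\sigma$.

A sign $\eta=\pm1$ will distinguish the orthogonal case from the
symplectic one. Let $\epsilon_+=1$, let $\epsilon_-=\epsilon$ be the
signature, and put
\begin{gather*}
L_\eta=\{f\in\bC[S_{2k}] \mid
f(\zeta\sigma\zeta')=\epsilon_\eta(\zeta\zeta')f(\sigma)
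\text{ for } \zeta,\zeta'\in H_k\},\\
(f_1\star f_2)(\sigma)=\sum_{\tau\in M_{2k}}f_1(\tau)f_2(\tau^{-1}\sigma).
\end{gather*}
If $f_2\in L_\eta$ and $f_1(\sigma\zeta)=\epsilon_\eta(\zeta)f_1(\sigma)$
for $\zeta\in H_k$, the summand depends only on $\tau H_k$, so that
$f_1\star f_2=|H_k|^{-1}f_1*f_2$. In particular $(L_\eta,\star)$ is an
algebra with unit
$h_\eta=\sum_{\zeta\in H_k}\epsilon_\eta(\zeta)\zeta$.
It contains the function
$$
T_\eta(\sigma;z)=\eta^k\epsilon_\eta(\sigma)(\eta z)^{\ell(\mu)},
\qquad \text{$\mu$ the coset-type of $\sigma$}.
$$

By \emph{Weingarten functions} we mean any class function $\Wg^{\rmU}(z)$
and any $\Wg_\eta(z)\in L_\eta$ such that
\begin{equation}\label{eq:TWT}
\begin{aligned}
T^{\rmU}(z)*\Wg^{\rmU}(z)*T^{\rmU}(z)&=T^{\rmU}(z),\\
T_\eta(z)\star\Wg_\eta(z)\star T_\eta(z)&=T_\eta(z).
\end{aligned}
\end{equation}
For generic $z$ these are the inverses of $T^{\rmU}(z)$ and $T_\eta(z)$.
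Our theorems hold for every solution of \eqref{eq:TWT}, and hence for the
particular solutions used in \cite{M13} (see Section 6). The notation
there is $\Wg^{\rmO}(z)=\Wg_+(z)$ and $\Wg^{\rmSp}(z)=\Wg_-(2z)$, and
likewise for $T$.

\subsection{Contractions}

Write $[N]=\{1,\dots,N\}$ and
$\bm{i}^\sigma=(i_{\sigma(1)},i_{\sigma(2)},\dots)$. For an $N\times N$
matrix $B$ and $\bm{i}\in[N]^{2k}$, put
$$
B^{\otimes k}(\bm{i})=B_{i_1i_2}B_{i_3i_4}\cdots B_{i_{2k-1}i_{2k}}.
$$
Let $(F,\eta)$ be $(I,+1)$ with $N=n$, or $(J,-1)$ with $N=2n$. Then
$\{g\in\rmU(N)\mid g\tp Fg=F\}$ is $\rmO(N)$ or $\rmSp(N)$, respectively.
Define
\begin{equation}\label{eq:TB}
T_B(\sigma)=\sum_{\bm{i}\in[N]^{2k}}
B^{\otimes k}(\bm{i})\,F^{\otimes k}(\bm{i}^\sigma)
\qquad(\sigma\in S_{2k}).
\end{equation}

Let $\gamma_\mu=(1\ 2\ \cdots\ 2\mu_1)(2\mu_1+1\ \cdots\ 2\mu_1+2\mu_2)\cdots$.
Every $\sigma$ of coset-type $\mu$ can be written as
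$\zeta\gamma_\mu\zeta'$ with $\zeta,\zeta'\in H_k$. Indeed, let
$\zeta(1),\zeta(2),\dots$ list the vertices of the successive loops in
cyclic order, beginning each loop with an edge of $\fe$. Then
$\zeta\fe=\fe$ and $\zeta\gamma_\mu\fe=\sigma\fe$.

\begin{lem}\label{lem:loops}
If $B\tp=\beta B$ with $\beta=\pm1$, then for $\zeta,\zeta'\in H_k$,
$$
T_B(\zeta\gamma_\mu\zeta')=\epsilon_\beta(\zeta)\,\epsilon_\eta(\zeta')
\prod_{r=1}^{\ell(\mu)}\Tr[(BF)^{\mu_r}].
$$
In particular, $T_F=T_\eta(N)$.
\end{lem}

\begin{proof}
The signs come from
$B^{\otimes k}(\bm{i}^\zeta)=\epsilon_\beta(\zeta)B^{\otimes k}(\bm{i})$
and the same rule for $F$. A cycle of $\gamma_\mu$ of length $2m$
contributes
$\sum B_{i_1i_2}F_{i_2i_3}B_{i_3i_4}\cdots F_{i_{2m}i_1}=\Tr[(BF)^m]$.
For the last claim, use $F^2=\eta I$ and
$\epsilon_\eta(\gamma_\mu)=\eta^{\ell(\mu)}$.
\end{proof}

\subsection{Integrals on classical groups}

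We regard tensors as row vectors. To each group we attach a multiplicative
map $\rho$ on $N\times N$ matrices, and real tensors $\Delta_\sigma$
indexed by a set $\mathcal{P}$:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|l|l|l|l|l|}\hline
G & \rho(X) & \mathcal{P} & \Delta_\sigma & T & \Wg\\ \hline
\rmU(N) & X^{\otimes m}\otimes\overline{X}^{\otimes m} & S_m &
\delta_\sigma(\bm{i},\bm{j})=\prod_s\delta_{i_{\sigma(s)},j_s} &
T^{\rmU}(N) & \Wg^{\rmU}(N)\\
\rmO(N),\,\rmSp(N) & X^{\otimes 2k} & M_{2k} &
F^{\otimes k}(\bm{i}^\sigma) & T_\eta(N) & \Wg_\eta(N)\\ \hline
\end{array}
$$
For $\rmSp(N)$, the tensor $\Delta_\sigma$ is called $\Delta'_\sigma$ in
\cite{M13}. Let $\Delta$ be the matrix with rows $\Delta_\sigma$.
The defining equations of $G$ give $\Delta\rho(g)=\Delta$ for $g\in G$.
Since $\rho(g)$ is unitary and $\Delta$ is real, we also have
$\rho(g)\Delta\tp=\Delta\tp$.

For a function $f$, let
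$[f]=(f(\sigma^{-1}\tau))_{\sigma,\tau\in\mathcal{P}}$. Multiplying a row
vector $c$ by $[f]$ gives $c*f$ in the unitary case and $c\star f$
otherwise. The map $f\mapsto[f]$ is multiplicative on $\bC[S_m]$ and on
$(L_\eta,\star)$. The Gram matrix $\Gamma=\Delta\Delta\tp$ equals $[T]$.
For $\rmU(N)$ this is because $\bm{i}^\sigma=\bm{i}^\tau$ has
$T^{\rmU}(\sigma^{-1}\tau;N)$ solutions $\bm{i}$, and for the other groups
it is the identity $T_F=T_\eta(N)$. Thus \eqref{eq:TWT} gives
$\Gamma[\Wg]\Gamma=\Gamma$.

\begin{lem}\label{lem:gauss}
If $x\rho(g)=x$ for all $g\in G$ and $x\Delta\tp=0$, then $x=0$.
\end{lem}

\begin{proof}
Let $Z$ be an $N\times N$ matrix of independent standard Gaussian
variables, complex for $\rmU(N)$ and real for $\rmO(N)$. For $\rmSp(2n)$,
let
$Z=\left(\begin{smallmatrix}Z_1&Z_2\\-\overline{Z_2}&\overline{Z_1}
\end{smallmatrix}\right)$,
where $Z_1,Z_2$ are independent $n\times n$ standard complex Gaussian
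matrices. In the unitary case
$\bE[z_{pi}\overline{z_{qj}}]=\delta_{pq}\delta_{ij}$ and
$\bE[z_{pi}z_{qj}]=0$. In the other cases
$\bE[z_{pi}z_{qj}]=F_{pq}F_{ij}$.
Wick's formula says that the mean of a product of centered jointly
Gaussian variables is the sum, over all pairings, of the products of the
means of the pairs. In all three cases it reads
$$
\bE[\rho(Z)]=\Delta\tp\Delta.
$$

Almost surely $Z$ is invertible, and so it has a unique polar
decomposition $Z=uP$ with $u$ unitary and $P$ positive definite.
We have $u\in G$. Indeed, for $\rmO(N)$ and $\rmSp(N)$ the matrix $Z$
satisfies $\overline{Z}=FZF^{-1}$, so uniqueness gives
$\overline{u}=FuF^{-1}$, that is, $u\tp Fu=F$.
Hence $x\rho(Z)=x\rho(P)$, and
$$
0=x\Delta\tp\Delta x^*=\bE[x\rho(Z)x^*]=\bE[x\rho(P)x^*].
$$
As a tensor product of positive definite matrices, $\rho(P)$ is positive
definite. Therefore $x=0$.
\end{proof}

\begin{thm}\label{thm:main}
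Let $g$ be Haar distributed in $G$, let $t$ be a tensor, and let
$c\in\bC^{\mathcal{P}}$. Then
$$
\bE[t\rho(g)]=\sum_{\sigma\in\mathcal{P}}c(\sigma)\Delta_\sigma
\quad\Longleftrightarrow\quad c\,\Gamma=t\Delta\tp.
$$
One solution is $c=t\Delta\tp[\Wg]$.
\end{thm}

\begin{proof}
The tensor $x=\bE[t\rho(g)]-c\Delta$ is $G$-invariant, and
$x\Delta\tp=t\Delta\tp-c\Gamma$. So the equivalence is
Lemma~\ref{lem:gauss}. Since $\Delta$ is real, $\Delta\tp$ and
$\Gamma=\Delta\Delta\tp$ have the same row space. Hence
$t\Delta\tp=y\Gamma$ for some $y$, and
$t\Delta\tp[\Wg]\Gamma=y\Gamma[\Wg]\Gamma=y\Gamma=t\Delta\tp$.
\end{proof}

\begin{example}
Letting $t$ run over the standard basis gives
$\bE[\rho(g)]=\Delta\tp[\Wg]\Delta$. This is the Weingarten formula for
all three groups, including the symplectic one as stated in \cite{M13}.
The remaining moments of $g$ vanish, because $g$ may be replaced by $-g$,
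or by $e^{\mathrm{i}\theta}g$ in the unitary case.
\end{example}

\section{Circular ensembles}

\subsection{Odd and even Jucys--Murphy elements}

Put $X_s=\sum_{r<s}(r\ s)$, with $X_1=0$. These elements commute with each
other, because $X_s$ commutes with $S_{s-1}$. A permutation of $[m]$
arises in exactly one way from a permutation of $[m-1]$, either by adding
the fixed point $m$ or by inserting $m$ into a cycle. Insertion is
multiplication by some $(r\ m)$. This proves Jucys's identity \cite{J},
\begin{equation}\label{eq:Jucys}
T^{\rmU}(z)=(z+X_1)(z+X_2)\cdots(z+X_m).
\end{equation}

\begin{prop}\label{prop:fact}
In $\bC[S_{2k}]$ we have
\begin{equation}\label{eq:oddeven}
T_\eta(z)=\prod_{r=1}^k(z+X_{2r-1})\,h_\eta,\qquad
T_\eta(z+\eta)=\prod_{r=1}^k(z+X_{2r})\,h_\eta.
\end{equation}
Consequently the $T_\eta(z)$ commute with each other, and
\begin{equation}\label{eq:fact}
T_\eta(z)\star T_\eta(z+\eta)=T^{\rmU}(z)*h_\eta.
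\end{equation}
\end{prop}

\begin{proof}
Let $\eta=+1$. Identify $\sigma h_+$ with the matching $\sigma\fe$; this
respects left multiplication. Then $T_+(z)$ is the sum of all matchings of
$[2k]$, each weighted by $z$ to the number of loops that it forms with
$\fe$.

Given a matching $\fm'$ of $[2k-2]$, put $\fm=\fm'\cup\{\{2k-1,2k\}\}$.
For each ordered pair $(u,v)$ with $\{u,v\}\in\fm'$, let $\fm_{uv}$ be
$\fm$ with $\{u,v\},\{2k-1,2k\}$ replaced by $\{u,2k-1\},\{v,2k\}$.
As $\fm'$ varies, the $\fm$ and $\fm_{uv}$ list every matching of $[2k]$
once. Moreover, $\fm$ has one loop more than $\fm'$, and $\fm_{uv}$ has as
many loops as $\fm'$. Now
$$
\fm_{uv}=(v\ \,2k-1)\,\fm=(u\ \,2k)\,\fm,\qquad \fm=(2k-1\ \,2k)\,\fm,
$$
and therefore
$$
z\fm+\sum_{(u,v)}\fm_{uv}=(z+X_{2k-1})\,\fm=(z-1+X_{2k})\,\fm.
$$
Induction on $k$ gives both identities in \eqref{eq:oddeven}.
For $\eta=-1$, apply the automorphism
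$\sigma\mapsto\epsilon(\sigma)\sigma$ and replace $z$ by $-z$. This sends
$z+X_s$ to $-(z+X_s)$, $h_+$ to $h_-$, and $T_+(z)$, $T_+(z+1)$ to
$(-1)^kT_-(z)$, $(-1)^kT_-(z-1)$.

Finally, $h_\eta$ is the unit for $\star$. So by \eqref{eq:oddeven},
$T_\eta(z)\star f=\prod_r(z+X_{2r-1})\,f$ for $f\in L_\eta$.
Taking $f=T_\eta(w)$ gives commutativity. Taking $f=T_\eta(z+\eta)$ and
using \eqref{eq:Jucys} gives \eqref{eq:fact}.
\end{proof}

\subsection{Classes A I and A II}

\emph{The setting}: $g$ is Haar distributed in $\rmU(N)$ and
$Y=g\tp Fg$. For $F=I$, this is the COE matrix. For $F=J$, write
$X\du=JX\tp J\tp$, so that $JX\du=X\tp J$. Then $Y=JV$, where $V=g\du g$
is the CSE matrix, and the entries of $Y$ are the $\tilde v_{ij}$ of
\cite{M13}.

\begin{thm}\label{thm:circ}
For all $n,k\ge1$ and $\bm{i},\bm{j}\in[N]^{2k}$, the formula
$$
\bE\bigl[Y^{\otimes k}(\bm{i})\,\overline{Y^{\otimes k}(\bm{j})}\bigr]
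=\sum_{\sigma\in S_{2k}}\delta_\sigma(\bm{i},\bm{j})\,c(\sigma)
$$
holds both for $c=T_\eta(N)*\Wg^{\rmU}(N)$ and for $c=\Wg_\eta(N+\eta)$.
The latter function is $\Wg^{\rmO}(n+1)$ in class A I and
$\Wg^{\rmSp}(n-\frac12)$ in class A II.
The two choices of $c$ lie in $L_\eta$. They coincide for $n\ge k$, and
hence as rational functions of $n$. Moments with different numbers of
factors from $Y$ and $\overline{Y}$ vanish.
\end{thm}

\begin{proof}
The vanishing follows from $g\mapsto e^{\mathrm{i}\theta}g$. Abbreviate
$$
T_0=T_\eta(N),\quad T_1=T_\eta(N+\eta),\quad
w=\Wg_\eta(N+\eta),\quad \phi=T^{\rmU}(N).
$$
Take $m=2k$ and
$t(\bm{p},\bm{q})=F^{\otimes k}(\bm{p})F^{\otimes k}(\bm{q})$.
The moments in question are the entries of $\bE[t\rho(g)]$, and
$t\Delta\tp=T_F=T_0$. By Theorem~\ref{thm:main}, the formula holds exactly
when $c*\phi=T_0$, and $c_0=T_0*\Wg^{\rmU}(N)$ is a solution. It lies in
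$L_\eta$ because $\Wg^{\rmU}(N)$ is central.

Since $\phi$ is central, \eqref{eq:fact} says that
$\star$-multiplication by $T_0\star T_1=T_1\star T_0$, on either side, is
convolution with $\phi$. Multiplying $T_1\star w\star T_1=T_1$ by $T_0$ on
both sides therefore gives
$$
w*\phi*\phi=T_0*\phi=c_0*\phi*\phi.
$$
Thus $(w-c_0)\Gamma^2=0$. As $\Gamma$ is real symmetric,
$(w-c_0)\Gamma=0$, and so $w$ is a solution too.

Both solutions satisfy $c\star T_1\star T_0=T_0$. If $n\ge k$, the tensors
$\Delta_\sigma$ of $\rmO(n)$ or $\rmSp(2n)$ are linearly independent: give
the $r$-th pair of $\sigma\fe$ the indices $(r,r)$ or $(r,n+r)$, and only
$\Delta_\sigma$ is nonzero at that sequence. Their Gram matrix $[T_0]$ is
then invertible, so we may cancel $T_0$. Both solutions are thus the
inverse of $T_1$.
\end{proof}

\begin{remark}
For $n<k$ the two functions can differ, although they give the same
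moments. For the COE with $n=1$ and $k=2$, the choices of \cite{M13} take
the values $1/24$ and $3/8$ at the identity. The equality of functions in
\cite{M13} is to be read, by the convention adopted there, as one of
rational functions.
\end{remark}

\section{Chiral ensembles}

For a partition $\mu$, put
$$
p_\mu(1^a,(-1)^b)=\prod_r\Tr[(I'_{ab})^{\mu_r}]
=(a+b)^{\#\{r\,:\,\mu_r\text{ even}\}}(a-b)^{\#\{r\,:\,\mu_r\text{ odd}\}}.
$$

\subsection{Class A III}

\emph{The setting}: $g$ is Haar distributed in $\rmU(n)$ and
$Y=g^*I'_{ab}g$. Let $T^{\mathrm{A\,III}}(\sigma)=p_\mu(1^a,(-1)^b)$, where
$\mu$ is the cycle-type of $\sigma\in S_k$.

\begin{thm}\label{thm:AIII}
For all $\bm{i},\bm{j}\in[n]^k$,
$$
\bE[Y_{i_1j_1}\cdots Y_{i_kj_k}]
=\sum_{\sigma\in S_k}\delta_\sigma(\bm{i},\bm{j})\,\Wg^{\mathrm{A\,III}}(\sigma),
$$
where $\Wg^{\mathrm{A\,III}}$ is the class function
$T^{\mathrm{A\,III}}*\Wg^{\rmU}(n)$.
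\end{thm}

\begin{proof}
Take $m=k$ and $t(\bm{p},\bm{q})=\prod_s(I'_{ab})_{p_sq_s}$. The monomials
are the entries of $t\rho(\overline{g})$, and $\overline{g}$ is Haar
distributed. Summing along the cycles of $\sigma$ gives
$t\Delta\tp=T^{\mathrm{A\,III}}$. Apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Classes BD I and C II}

\emph{The setting}: $g$ is Haar distributed in $\rmO(N)$ or $\rmSp(N)$,
and $Y=g\tp Bg$. The next statement also covers the BdG ensembles.

\begin{thm}\label{thm:B}
For every $N\times N$ matrix $B$ and all $\bm{i}\in[N]^{2k}$,
$$
\bE[Y_{i_1i_2}\cdots Y_{i_{2k-1}i_{2k}}]
=\sum_{\sigma\in M_{2k}}\Delta_\sigma(\bm{i})\,\Wg^B(\sigma),
\qquad \Wg^B=T_B\star\Wg_\eta(N).
$$
If $B\tp=\beta B$, then
$\Wg^B(\zeta\sigma\zeta')
=\epsilon_\beta(\zeta)\epsilon_\eta(\zeta')\Wg^B(\sigma)$
for $\zeta,\zeta'\in H_k$.
\end{thm}

\begin{proof}
For $t=B^{\otimes k}$ we have $t\rho(g)=Y^{\otimes k}$, and
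$t\Delta\tp=T_B$ by \eqref{eq:TB}. Apply Theorem~\ref{thm:main}.
The sign rule follows from Lemma~\ref{lem:loops} and
$\Wg^B=|H_k|^{-1}T_B*\Wg_\eta(N)$.
\end{proof}

In class BD I, $B=BF=I'_{ab}$. In class C II, $B=JI''_{ab}$ is
skew-symmetric, $BF=-I''_{ab}$, and $Y=Jg\du I''_{ab}g$. For $\sigma$ of
coset-type $\mu$, Lemma~\ref{lem:loops} evaluates $T_B$ as
\begin{align*}
T^{\mathrm{BD\,I}}(\sigma)&=p_\mu(1^a,(-1)^b),\\
T^{\mathrm{C\,II}}(\sigma)&=(-1)^k\epsilon(\sigma)(-2)^{\ell(\mu)}p_\mu(1^a,(-1)^b).
\end{align*}
Thus Theorem~\ref{thm:B} gives the formulas of \cite{M13}, with
$$
\Wg^{\mathrm{BD\,I}}=T^{\mathrm{BD\,I}}\star\Wg^{\rmO}(n)\in L_+,\qquad
\Wg^{\mathrm{C\,II}}=T^{\mathrm{C\,II}}\star\Wg^{\rmSp}(n)\in L_-.
$$

\section{BdG ensembles}

\emph{The setting for D III}: $G=\rmO(2n)$ and $B=J$, so that
$Y=Jg\du g$. Here $B$ is skew-symmetric and $BF=J$.

\noindent
\emph{The setting for C I}: $G=\rmSp(2n)$ and $B=JI'_{nn}$, so that
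$Y=Jg\du I'_{nn}g$. Here $B$ is symmetric and $BF=I'_{nn}$.

In both classes we write $T^{\mathcal{C}}$ for the contraction $T_B$, which
is also the definition used in \cite{M13}.

\begin{thm}\label{thm:BdG}
The moment formula of Theorem~\ref{thm:B} holds with the coefficients
$$
\Wg^{\mathrm{D\,III}}=T^{\mathrm{D\,III}}\star\Wg^{\rmO}(2n),\qquad
\Wg^{\mathrm{C\,I}}=T^{\mathrm{C\,I}}\star\Wg^{\rmSp}(n).
$$
If all parts of $\mu$ are even, then for $\zeta,\zeta'\in H_k$,
$$
T^{\mathrm{D\,III}}(\zeta\gamma_\mu\zeta')
=\epsilon(\zeta)(-1)^{k/2}(2n)^{\ell(\mu)},\qquad
T^{\mathrm{C\,I}}(\zeta\gamma_\mu\zeta')
=\epsilon(\zeta')(2n)^{\ell(\mu)}.
$$
Otherwise both values are zero. In particular, all moments of odd degree
$k$ vanish.
\end{thm}

\begin{proof}
Odd powers of $J$ and of $I'_{nn}$ are traceless, while $J^2=-I$ and
$(I'_{nn})^2=I$. Apply Lemma~\ref{lem:loops} and Theorem~\ref{thm:B}.
Every partition of an odd number has an odd part.
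\end{proof}

\begin{remark}
The arXiv version of \cite{M13} evaluates the D III product
$\prod_r\Tr(J^{\mu_r})$ as $(-2n)^{\ell(\mu)}$. This has the wrong sign
for $\mu=(4)$, for example. The theorem there is stated in terms of the
contraction and is not affected.
\end{remark}

\section{Fourier expansions}

The moment formulas are now proved. In \cite{M13}, particular solutions of
\eqref{eq:TWT} are written as character sums. For completeness we recover
those sums, using the textbook facts needed to define them.

Let $e^\nu=f^\nu\chi^\nu/m!$ be the primitive central idempotents of
$\bC[S_m]$, where $f^\nu$ is the degree of the character $\chi^\nu$. Then
$T^{\rmU}(z)=\sum_\nu C_\nu(z)e^\nu$ with
$C_\nu(z)=\prod_{(i,j)\in\nu}(z+j-i)$ \cite{J}.
For $\lambda\vdash k$, put $\lambda^+=2\lambda$ and
$\lambda^-=\lambda\cup\lambda$. The elements
$E^\lambda_\eta=e^{\lambda^\eta}*h_\eta$ form a basis of $(L_\eta,\star)$
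consisting of orthogonal idempotents with sum $h_\eta$
\cite[VII.2 and its Examples 6, 7]{Mac}. They are
$2^kk!\,f^{\lambda^\eta}/(2k)!$ times the spherical functions
$\omega^\lambda$ and $\pi^\lambda$ of \cite{M13}.

Write $T_\eta(z)=\sum_\lambda D^\eta_\lambda(z)E^\lambda_\eta$. Each
polynomial $D^\eta_\lambda$ is monic, because $T_\eta(z)$ has leading term
$z^kh_\eta$. By \eqref{eq:fact},
$D^\eta_\lambda(z)D^\eta_\lambda(z+\eta)=C_{\lambda^\eta}(z)$.
This equation has at most one monic solution: the quotient $q$ of two
solutions satisfies $q(z)q(z+\eta)=1$, so it is a periodic rational
function, hence constant. Grouping the boxes of $\lambda^\eta$ into
adjacent pairs, we find
$$
D^+_\lambda(z)=\prod_{(i,j)\in\lambda}(z+2j-i-1),\qquad
D^-_\lambda(z)=\prod_{(i,j)\in\lambda}(z-2i+j+1).
$$
Therefore
$$
\Wg^{\rmU}(z)=\sum_{C_\nu(z)\ne0}\frac{e^\nu}{C_\nu(z)},\qquad
\Wg_\eta(z)=\sum_{D^\eta_\lambda(z)\ne0}\frac{E^\lambda_\eta}{D^\eta_\lambda(z)}
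$$
solve \eqref{eq:TWT}. These are the functions of \cite{M13}.

The Schur, zonal and twisted zonal polynomials in $x=(x_1,\dots,x_n)$
are characterized by the following expansions
\cite[I.7, VII.2 and its Example 7]{Mac}, in which $\mu$ is the cycle-type
of $\sigma\in S_k$ in the first formula and the coset-type of
$\sigma\in S_{2k}$ in the others:
\begin{gather*}
p_\mu(x)=\sum_\lambda s_\lambda(x)\chi^\lambda(\sigma),\qquad
p_\mu(x)=\sum_\lambda Z_\lambda(x)E^\lambda_+(\sigma),\\
(-1)^k\epsilon(\sigma)(-2)^{\ell(\mu)}p_\mu(x)
=\sum_\lambda Z'_\lambda(x)E^\lambda_-(\sigma).
\end{gather*}
At $x=(1^n)$ the left sides are the functions $T$ of the three groups. At
$x=(1^a,(-1)^b)$ they are the chiral functions $T^{\mathcal{C}}$. Dividing
coefficients shows that $\Wg^{\mathrm{A\,III}}$, $\Wg^{\mathrm{BD\,I}}$
and $\Wg^{\mathrm{C\,II}}$ equal
$$
\sum_\lambda\frac{s_\lambda(1^a,(-1)^b)}{s_\lambda(1^n)}e^\lambda,\quad
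\sum_\lambda\frac{Z_\lambda(1^a,(-1)^b)}{Z_\lambda(1^n)}E^\lambda_+,\quad
\sum_\lambda\frac{Z'_\lambda(1^a,(-1)^b)}{Z'_\lambda(1^n)}E^\lambda_-,
$$
where terms with zero denominator are omitted.

\begin{remark}
One may instead keep all terms, as \cite{M13} allows, and let $z\to N$
after summing over $\sigma$. The result is the same. Let $\Gamma(z)$ be
$[T^{\rmU}(z)]$ or $[T_\eta(z)]$. Each of our coefficient vectors then
becomes a rational function $c(z)$ with $c(z)\Gamma(z)\to t\Delta\tp$.
The orthogonal projection $\Pi$ onto the row space of $\Gamma=\Gamma(N)$
is a polynomial in $\Gamma$, so it commutes with $\Gamma(z)$. Since
$\Gamma$ is invertible on that space, $c(z)\Pi$ converges to a solution of
$c\Gamma=t\Delta\tp$. Hence
$c(z)\Delta=c(z)\Pi\Delta\to\bE[t\rho(g)]$ by Theorem~\ref{thm:main}.
\end{remark}

\section{Conclusion}

The moment tensor of each ensemble is $G$-invariant, and its contractions
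with the $\Delta_\sigma$ are products of traces of constant matrices.
By Lemma~\ref{lem:gauss}, these two properties determine it. The seven
formulas differ only in the traces that occur. In the circular classes,
the contraction $T_\eta(N)$ is the odd half of Jucys's product, so what
remains to be inverted is the even half, $T_\eta(N+\eta)$. The shift
$\eta$ is the value of $\epsilon_\eta$ on the transposition
$(2r-1\ \,2r)$, the one term of $X_{2r}$ that has no counterpart in
$X_{2r-1}$.

\end{document}
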